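\documentclass[sn-mathphys-num]{sn-jnl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage[title]{appendix}
\usepackage{enumitem}

\theoremstyle{thmstyleone}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{thmstyletwo}
\newtheorem{remark}{Remark}
\theoremstyle{thmstyleone}
\newcommand{\restatename}{Theorem}
\newtheorem*{restatement}{\restatename}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Fractality of the Schr\"odinger Density: A Short Proof]{A Short Proof of the Fractality of the Schr\"odinger Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A detector placed behind a periodic grating records the density of a free Schr\"odinger evolution on the torus. Ataei recently proved that, for real data of bounded variation with a jump, the critical Sobolev mass of this density has bounded variance in time and grows logarithmically at almost every time, and that the graph of the density has upper box dimension three halves. We give a short proof of the whole theorem. Each pair of interacting frequencies is labeled by its smaller member, and the variance bound then follows from Parseval's identity and the triangle inequality. A second time average gives the H\"older regularity. No number theory and no analysis of resonances are needed. The same argument covers complex data and shows that the lower box dimension is also three halves. It further yields the convergence of the centered mass and the conjectured strong law for the Airy flow.}

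\keywords{Talbot Effect, Schr\"odinger Equation, Bounded Variation, Wiener's Theorem, Almost Orthogonality, Box Dimension}

\maketitle

\section{Introduction}\label{sec:intro}

Light diffracted by a periodic grating forms copies of the grating at regular distances, and very rough profiles at most distances in between. This is the Talbot effect~\cite{talbot1836,berryklein1996}. It is modeled by the free Schr\"odinger equation on the torus, with the grating as initial datum. Berry~\cite{berry1996} predicted that at a typical time the real part, the imaginary part, and the squared modulus of the solution have graphs of dimension three halves. For the field, the rigorous theory is due to Oskolkov~\cite{oskolkov1992}, Kapitanski and Rodnianski~\cite{kapitanski1999}, and Rodnianski~\cite{rodnianski2000}.

The squared modulus, or \emph{density}, took longer. Chousionis, Erdo\u{g}an, and Tzirakis~\cite{chousionis2015} treated step functions whose jumps lie at rational points. Ataei~\cite[Theorem~8]{ataei2026} then treated all real data of bounded variation with a jump; the result also appears in his work with Forouzi~\cite{forouzi2026}. It rests on a strong law for the \emph{critical mass}, the truncated Sobolev sum of order one half of the density. This mass has a logarithmic mean, computed by Wiener's theorem, and a bounded variance. The variance is the difficult part. It is estimated in~\cite{ataei2026} through the covariance of each pair of Fourier modes, which calls for three autocorrelation bounds, a sum over greatest common divisors, and separate treatments of the nonresonant, singly resonant, and doubly resonant collisions.

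We prove the same theorem without counting those collisions, by summing in a different order. A Fourier mode of the density is a sum over pairs of frequencies of the datum. We hold the smaller frequency of the pair fixed and let the mode vary. The time frequency is then a quadratic polynomial in the mode, and a quadratic polynomial takes no value more than twice. Parseval's identity therefore bounds each cross term at once, and the bounds are summable over the smaller frequencies. What remains is independent of time, and Wiener's theorem evaluates it.

The passage to the dimension also becomes shorter. The H\"older regularity of the field is usually derived from Diophantine approximation and bounds for quadratic exponential sums. We obtain it from one application of Fubini's theorem. The strong law then forces the density to oscillate at every small scale, which determines the lower box dimension as well as the upper one.

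Several ingredients are borrowed. The statement, the evaluation of the mean by Wiener's theorem, and the plan of combining a second moment with monotonicity come from~\cite{ataei2026}. Parseval's identity in time is applied in~\cite{chousionis2015} to the single cross term that arises in the real part of the field; our first lemma applies that device to an infinite family of cross terms. Our second lemma is Weyl's differencing argument~\cite{weyl1916} carried out in physical space, through a formula whose Wigner-function form is familiar from the study of quantum carpets~\cite{marzoli1998,hall1999}. Deducing the dimension by interpolation follows~\cite{rodnianski2000,chousionis2015,deliu1992}.

Section~\ref{sec:prelim} fixes the notation and states the three textbook facts that we use. Section~\ref{sec:averages} proves the two lemmas. Section~\ref{sec:stronglaw} states the strong law and two supplements, and Section~\ref{sec:conclusion} closes with open questions. The deductions from the lemmas are written out in Appendix~\ref{app:proofs}.

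\section{Preliminaries}\label{sec:prelim}

Let $\T=\mathbb{R}/\mathbb{Z}$, $e(x)=e^{2\pi ix}$, $\langle n\rangle=1+|n|$, and $\delta_hf=f(\cdot+h)-f$. The datum $g:\T\to\mathbb{C}$ has bounded variation, Fourier coefficients $a_n=\hat g(n)$, and jumps $J(x)=g(x+)-g(x-)$. The letter $C$ denotes constants that may depend on $g$. The measure $dg$ has Fourier coefficients $2\pi ina_n$ and atoms $J(x)$, and its finiteness gives
\begin{equation}
|a_n|\le C\langle n\rangle^{-1},\qquad \|\delta_hg\|_{1}\le C|h|.
\label{eq:bv}
\end{equation}
The evolution of $g$, defined in $L^2(\T)$ for every $t$, its density, and its critical mass are
\begin{equation*}
u(x,t)=\sum_{n}a_n\,e(nx-n^2t),\qquad w=|u|^2,\qquad
Y_M(t)=\sum_{m=1}^{M}m\,|\hat w(m,t)|^2 .
\end{equation*}
We write $\E_t$ and $\operatorname{Var}_t$ for the mean and variance over $t\in[0,1]$, and put
\begin{equation}
\nu_g=\frac{1}{4\pi^2}\sum_{x\in\T}|J(x)|^2,\qquad
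\kappa_g=2\nu_g\|g\|_2^2=\frac{\|g\|_2^2\sum_x|J(x)|^2}{2\pi^2}.
\label{eq:kappa}
\end{equation}

The first fact is \emph{Wiener's theorem}~\cite{wiener1924,katznelson2004}: for a finite complex measure $\mu$ on $\T$, the averages $(2N+1)^{-1}\sum_{|n|\le N}|\hat\mu(n)|^2$ tend to $\sum_x|\mu(\{x\})|^2$. For $\mu=dg$ it says that the bounded sequence $b_n=n^2|a_n|^2$ satisfies $\sum_{|n|\le N}b_n=(2\nu_g+o(1))N$. Fix $j\in\mathbb{Z}$. Since $m^2|a_{j\pm m}|^2=b_{j\pm m}+O_j(1/m)$, the sum of $m^2(|a_{j+m}|^2+|a_{j-m}|^2)$ over $1\le m\le N$ is also $(2\nu_g+o(1))N$. Summation by parts gives
\begin{equation}
\frac{1}{\log M}\sum_{m=1}^{M}m\big(|a_{j+m}|^2+|a_{j-m}|^2\big)\longrightarrow 2\nu_g
\qquad\text{for each fixed }j.
\label{eq:wiener}
\end{equation}

The second fact is the \emph{description of Besov spaces by differences}~\cite[Chapter~3]{schmeisser1987}. Take a smooth even $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $P_1$ be the Fourier multiplier $\chi(n)$, and for $N=2,4,8,\dots$ let $P_N$ be the multiplier $\chi(n/N)-\chi(2n/N)$. The space $B^\sigma_{p,\infty}$ is defined by $\sup_NN^\sigma\|P_Nf\|_p<\infty$. For $0<\sigma<1$ and $1\le p\le\infty$, this condition holds if and only if $f\in L^p$ and $\|\delta_hf\|_p=O(|h|^\sigma)$. In particular $B^\sigma_{\infty,\infty}=C^\sigma$, where we always choose the continuous representative. For $N\ge2$ we have $P_Ng(x)=\int_{\mathbb{R}}\psi(y)\,\delta_{-y/N}g(x)\,dy$ with a fixed Schwartz function $\psi$ of integral zero. The bounds~\eqref{eq:bv} therefore give, for all dyadic $N$,
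\begin{equation}
\|P_Ng\|_1\le C/N.
\label{eq:blocks}
\end{equation}

The third fact is the \emph{box count of a graph}~\cite[Proposition~11.1]{falconer2014}. Let $f$ be real and continuous on $[0,1]$, and let $\Omega_M$ be the sum of its oscillations over the $M$ intervals $[i/M,(i+1)/M]$. The number $\mathcal{N}_M$ of squares of the $1/M$-grid that meet its graph satisfies, with absolute constants,
\begin{equation}
\mathcal{N}_M\asymp M+M\,\Omega_M .
\label{eq:box}
\end{equation}
The upper and lower box dimensions of the graph are the upper and lower limits of $\log\mathcal{N}_M/\log M$.

\section{Two Time Averages}\label{sec:averages}

The first lemma controls the variance. It says that sequences rotating with different polynomial phases obey the Pythagorean theorem, up to an error measured in $\ell^4$.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
For each $\lambda$ in a countable set, let $(c_\lambda(m))_{m\ge1}$ be a complex sequence and let $p_\lambda$ be a polynomial of degree at most $d$ with integer coefficients. Suppose that $\sum_\lambda\|c_\lambda\|_{\ell^4}<\infty$ and that $p_\lambda-p_\mu$ is nonconstant whenever $\lambda\ne\mu$. Put $X_m(t)=\sum_\lambda c_\lambda(m)\,e(p_\lambda(m)t)$. Then, for every finite set $A$ of positive integers,
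\begin{equation*}
\Big\|\sum_{m\in A}|X_m|^2-\sum_\lambda\sum_{m\in A}|c_\lambda(m)|^2\Big\|_{L^2(0,1)}
\le\sqrt d\,\Big(\sum_\lambda\|c_\lambda\|_{\ell^4(A)}\Big)^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The series for $X_m$ converges absolutely. Expanding its square shows that the function on the left is $\sum_{\lambda\ne\mu}I_{\lambda\mu}$, where
\begin{equation*}
I_{\lambda\mu}(t)=\sum_{m\in A}c_\lambda(m)\overline{c_\mu(m)}\;e\big((p_\lambda-p_\mu)(m)\,t\big).
\end{equation*}
Each integer frequency occurs in this sum for at most $d$ values of $m$. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation*}
\|I_{\lambda\mu}\|_2^2\le d\sum_{m\in A}|c_\lambda(m)|^2|c_\mu(m)|^2
\le d\,\|c_\lambda\|_{\ell^4(A)}^2\|c_\mu\|_{\ell^4(A)}^2 .
\end{equation*}
Take square roots and sum over $\lambda$ and $\mu$.
\end{proof}

The second lemma controls the regularity. It is a dispersive estimate that holds on average over time.

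\begin{lemma}[Dispersion on average]\label{lem:disp}
Let $f$ be a trigonometric polynomial of degree at most $K$, and let $v(x,t)=\sum_n\hat f(n)\,e(nx-n^2t)$. Then
\begin{equation*}
\E_t\,\|v(\cdot,t)\|_\infty^2\le(6K+1)\,\|f\|_1^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The $m$th Fourier coefficient of $|v(\cdot,t)|^2$ vanishes for $|m|>2K$. It equals
\begin{equation*}
\gamma_m(t)=\sum_{n-l=m}\hat f(n)\overline{\hat f(l)}\,e\big(-m(n+l)t\big)
=\int_\T f(x-mt)\,\overline{f(x+mt)}\,e(-mx)\,dx,
\end{equation*}
as one sees by expanding $f$ in the integral. For $m\ne0$, Fubini's theorem gives
\begin{equation*}
\E_t|\gamma_m|\le\int_\T|f(y)|\int_0^1|f(y+2mt)|\,dt\,dy=\|f\|_1^2 .
\end{equation*}
Also $\gamma_0=\sum_n|\hat f(n)|^2\le(2K+1)\|f\|_1^2$. Since $\|v(\cdot,t)\|_\infty^2\le\sum_m|\gamma_m(t)|$, the claim follows.
\end{proof}

\section{The Strong Law}\label{sec:stronglaw}

The following statement contains every assertion of~\cite[Theorem~8]{ataei2026}.

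\begin{theorem}[Strong law and dimension]\label{thm:main}
Suppose that $g:\T\to\mathbb{C}$ has bounded variation and at least one jump, so that the constant $\kappa_g$ in~\eqref{eq:kappa} is positive.
\begin{enumerate}[label=\normalfont(\roman*), leftmargin=*]
\item As $M\to\infty$, $\E_tY_M=(\kappa_g+o(1))\log M$ and $\operatorname{Var}_t(Y_M)=O(1)$.
\item For almost every $t$, $Y_M(t)/\log M\to\kappa_g$, and hence $w(\cdot,t)\notin H^{1/2}$.
\item For almost every $t$, the function $w(\cdot,t)$ belongs to $C^{1/2-\varepsilon}$ for all $0<\varepsilon<\frac12$ and to no $B^\sigma_{1,\infty}$ with $\sigma>\frac12$. The upper and lower box dimensions of its graph both equal $\frac32$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:proofs}, and its main step is a comparison of two norms. In $\sqrt m\,\hat w(m,t)$, a pair of frequencies whose smaller member is $j$ contributes at most a constant times $\langle j\rangle^{-1}(m+|j|)^{-1/2}$. As a sequence in $m$, this bound just fails to lie in $\ell^2$, which accounts for the logarithm. It does lie in $\ell^4$, with norm of order $\langle j\rangle^{-5/4}$. These norms are summable in $j$, so Lemma~\ref{lem:orth} applies.

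\begin{remark}[Scope]
The theorem in~\cite{ataei2026} is stated for real data, and a remark there indicates the extension to complex data. The lower box dimension is left undetermined in that paper. Neither point requires a separate argument here.
\end{remark}

Lemma~\ref{lem:orth} has two further consequences, which are not used in the proof of the theorem. The first answers the question, raised in the conclusion of~\cite{ataei2026}, of a limit law for the centered mass.

\begin{proposition}[Convergence of the fluctuation]\label{prop:fluct}
For $g$ of bounded variation, $Y_M-\E_tY_M$ converges in $L^2(0,1)$ and almost everywhere.
\end{proposition}

The second concerns the Airy flow. For data with a single jump, its almost-sure law was stated in~\cite{forouzi2026}. The later paper~\cite{ataei2026} establishes the mean and lists the almost-sure law as a conjecture.

\begin{proposition}[Strong law for the Airy flow]\label{prop:airy}
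Let $g$ be real and of bounded variation, and let $Y_M^{\mathrm{Airy}}$ be the critical mass of the square of $\sum_na_n\,e(nx-n^3t)$. Then $\operatorname{Var}_t(Y_M^{\mathrm{Airy}})=O(1)$, and $Y_M^{\mathrm{Airy}}(t)/\log M\to2\kappa_g$ for almost every $t$.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The fractality of the Schr\"odinger density follows from Wiener's theorem and two elementary averages over time. The bound on the variance uses only the decay of the Fourier coefficients of the datum and the polynomial form of the phases. The jumps enter only through the value of the constant.

The method does not identify the times at which the strong law fails, nor the distribution of the limit in Proposition~\ref{prop:fluct}. It also gives no lower bound on the Hausdorff dimension of the graph, for which control of oscillation sums is not enough.

\backmatter

\bmhead{Data availability}

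This paper uses no datasets.

\begin{appendices}

\section{Proofs}\label{app:proofs}

\renewcommand{\restatename}{Theorem~\ref{thm:main}}
\begin{restatement}[Strong law and dimension]
Suppose that $g:\T\to\mathbb{C}$ has bounded variation and at least one jump, so that the constant $\kappa_g$ in~\eqref{eq:kappa} is positive.
\begin{enumerate}[label=\normalfont(\roman*), leftmargin=*]
\item As $M\to\infty$, $\E_tY_M=(\kappa_g+o(1))\log M$ and $\operatorname{Var}_t(Y_M)=O(1)$.
\item For almost every $t$, $Y_M(t)/\log M\to\kappa_g$, and hence $w(\cdot,t)\notin H^{1/2}$.
\item For almost every $t$, the function $w(\cdot,t)$ belongs to $C^{1/2-\varepsilon}$ for all $0<\varepsilon<\frac12$ and to no $B^\sigma_{1,\infty}$ with $\sigma>\frac12$. The upper and lower box dimensions of its graph both equal $\frac32$.
\end{enumerate}
\end{restatement}

\begin{proof}
\emph{The variance.} For $m\ge1$ we have the absolutely convergent series
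\begin{equation*}
\hat w(m,t)=\sum_{n-l=m}a_n\overline{a_l}\;e\big((l^2-n^2)t\big).
\end{equation*}
Give the pair $(n,l)$ the label $(l,+)$ if $|l|\le|n|$, and the label $(n,-)$ otherwise. Then $\sqrt m\,\hat w(m,t)=\sum_{j,\pm}c_{j,\pm}(m)\,e(p_{j,\pm}(m)t)$, where $j$ runs over $\mathbb{Z}$ and
\begin{equation*}
\begin{aligned}
c_{j,+}(m)&=\sqrt m\;a_{j+m}\overline{a_j}\;\mathbf{1}_{\{|j+m|\ge|j|\}}, &\qquad p_{j,+}(m)&=-m^2-2jm,\\
c_{j,-}(m)&=\sqrt m\;a_j\overline{a_{j-m}}\;\mathbf{1}_{\{|j-m|>|j|\}}, &\qquad p_{j,-}(m)&=m^2-2jm.
\end{aligned}
\end{equation*}
These polynomials are distinct and vanish at zero, so their differences are nonconstant. If $|j\pm m|\ge|j|$, then $m+|j|\le|j\pm m|+2|j|\le3|j\pm m|$. Hence~\eqref{eq:bv} gives
\begin{equation}
|c_{j,\pm}(m)|\le\frac{C}{\langle j\rangle\,(m+|j|)^{1/2}},
\qquad\text{and so}\qquad
\|c_{j,\pm}\|_{\ell^4}\le\frac{C}{\langle j\rangle^{5/4}} .
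\label{eq:size}
\end{equation}
The last bound is summable in $j$. Lemma~\ref{lem:orth}, with $d=2$ and $A=\{1,\dots,M\}$, yields
\begin{equation}
\|Y_M-D_M\|_{L^2(0,1)}\le C,
\qquad\text{where}\quad D_M=\sum_{j,\pm}\sum_{m=1}^M|c_{j,\pm}(m)|^2 .
\label{eq:key}
\end{equation}
Since $D_M$ does not depend on $t$, this gives $\operatorname{Var}_t(Y_M)=O(1)$ and $\E_tY_M=D_M+O(1)$.

\medskip\noindent\emph{The mean.} For fixed $j$, both indicators equal one as soon as $m>2|j|$. By~\eqref{eq:wiener},
\begin{equation*}
\frac1{\log M}\sum_{m=1}^M\big(|c_{j,+}(m)|^2+|c_{j,-}(m)|^2\big)\longrightarrow2\nu_g|a_j|^2 .
\end{equation*}
By~\eqref{eq:size}, the left side is at most $C\langle j\rangle^{-2}$ for all $M\ge2$. Dominated convergence in $j$ gives $D_M/\log M\to2\nu_g\|g\|_2^2=\kappa_g$, which proves (i).

\medskip\noindent\emph{The almost-sure limit.} By~\eqref{eq:key}, the series $\sum_{k\ge1}k^{-2}|Y_{2^k}(t)-D_{2^k}|^2$ has finite integral, so its terms tend to zero for almost every $t$. For such $t$ we get $Y_M(t)/\log M\to\kappa_g$ along the powers of two. Since $Y_M(t)$ is nondecreasing in $M$, the limit holds along all integers. This proves (ii).

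\medskip\noindent\emph{The H\"older bound.} The evolution of $P_Ng$ is $P_Nu$, so Lemma~\ref{lem:disp} and~\eqref{eq:blocks} give $\E_t\|P_Nu(\cdot,t)\|_\infty^2\le C/N$. The series
\begin{equation*}
\sum_{N\text{ dyadic}}\frac{N}{\log^2(2N)}\,\|P_Nu(\cdot,t)\|_\infty^2
\end{equation*}
therefore has finite integral, and its terms are bounded for almost every $t$. For such $t$, the function $u(\cdot,t)$ lies in $C^{1/2-\varepsilon}$ for all $0<\varepsilon<\frac12$, and so does $w=u\bar u$.

\medskip\noindent\emph{The Besov exclusion and the dimension.} Fix a time at which (ii) and the H\"older bound hold, omit it from the notation, and fix $0<\varepsilon<\frac12$. From now on constants may depend on $t$ and $\varepsilon$. Put
\begin{equation*}
\omega_M=\sup_{0\le h\le1/M}\|\delta_hw\|_1 .
\end{equation*}
By (ii), $Y_{\lfloor M^{1+\varepsilon}\rfloor}-Y_M=(\varepsilon\kappa_g+o(1))\log M$, which exceeds one for all large $M$. For $m>M$, the average of $|e(mh)-1|^2$ over $0\le h\le1/M$ is $2-2(\sin y)/y$ with $y=2\pi m/M$, and this is at least one. These two observations, Parseval's identity, and the inequality $\|\delta_hw\|_2^2\le\|\delta_hw\|_\infty\|\delta_hw\|_1$ give
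\begin{equation*}
M^{-1-\varepsilon}\le\sum_{m>M}|\hat w(m)|^2
\le M\int_0^{1/M}\|\delta_hw\|_2^2\,dh
\le CM^{-1/2+\varepsilon}\,\omega_M .
\end{equation*}
Thus, for some $c>0$,
\begin{equation}
\omega_M\ge c\,M^{-1/2-2\varepsilon}\qquad\text{for all large }M.
\label{eq:modulus}
\end{equation}
As $\varepsilon$ is arbitrary, $w\notin B^\sigma_{1,\infty}$ for $\frac12<\sigma<1$. These spaces decrease with $\sigma$, so the same holds for $\sigma\ge1$.

Finally, let $\Omega_M$ and $\mathcal{N}_M$ be as in~\eqref{eq:box}, with $f=w$. For $0\le h\le1/M$, the points $x$ and $x+h$ lie in the same or in adjacent grid intervals of $\T$. Integrating in $x$ gives $\omega_M\le2\Omega_M/M$. The H\"older bound gives $\Omega_M\le CM^{1/2+\varepsilon}$. By~\eqref{eq:box} and~\eqref{eq:modulus},
\begin{equation*}
c\,M^{3/2-2\varepsilon}\le\mathcal{N}_M\le C\,M^{3/2+\varepsilon}\qquad\text{for all large }M.
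\end{equation*}
Letting $\varepsilon\to0$ completes the proof of (iii).
\end{proof}

\renewcommand{\restatename}{Proposition~\ref{prop:fluct}}
\begin{restatement}[Convergence of the fluctuation]
For $g$ of bounded variation, $Y_M-\E_tY_M$ converges in $L^2(0,1)$ and almost everywhere.
\end{restatement}

\begin{proof}
Put $R_M=Y_M-D_M$. For $M'>M$, Lemma~\ref{lem:orth} with $A=\{M+1,\dots,M'\}$ and the first bound in~\eqref{eq:size} give
\begin{equation*}
\|R_{M'}-R_M\|_2\le C\Big(\sum_j\frac{1}{\langle j\rangle(M+|j|)^{1/4}}\Big)^2\le\frac{C\log^2(2M)}{\sqrt M}.
\end{equation*}
So $R_M$ has a limit $R$ in $L^2$, and $\sum_k\|R-R_{k^2}\|_2^2<\infty$. Hence $R_{k^2}\to R$ almost everywhere. For $k^2\le M\le(k+1)^2$, the monotonicity of $Y_M$ and $D_M$ gives
\begin{equation*}
R_{k^2}-\eta_k\le R_M\le R_{(k+1)^2}+\eta_k,\qquad \eta_k=D_{(k+1)^2}-D_{k^2},
\end{equation*}
and $\eta_k=O(1/k)$ by~\eqref{eq:size}. Therefore $Y_M-\E_tY_M=R_M-\E_tR_M$ tends to $R-\E_tR$ in both senses.
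\end{proof}

\renewcommand{\restatename}{Proposition~\ref{prop:airy}}
\begin{restatement}[Strong law for the Airy flow]
Let $g$ be real and of bounded variation, and let $Y_M^{\mathrm{Airy}}$ be the critical mass of the square of $\sum_na_n\,e(nx-n^3t)$. Then $\operatorname{Var}_t(Y_M^{\mathrm{Airy}})=O(1)$, and $Y_M^{\mathrm{Airy}}(t)/\log M\to2\kappa_g$ for almost every $t$.
\end{restatement}

\begin{proof}
The solution is real, and the $m$th Fourier coefficient of its square is $\sum_ja_ja_{m-j}\,e(p_j(m)t)$ with
\begin{equation*}
p_j(m)=-j^3-(m-j)^3=-m^3+3jm^2-3j^2m .
\end{equation*}
The terms $j$ and $m-j$ are equal. We may therefore apply Lemma~\ref{lem:orth} with $d=3$ and $c_j(m)=\theta\sqrt m\,a_ja_{m-j}$, where $\theta$ is $2$, $1$, or $0$ according as $2j<m$, $2j=m$, or $2j>m$. Indeed, the polynomials $p_j$ are distinct and vanish at zero, and $2j\le m$ implies $|m-j|\ge|j|$, so the bounds~\eqref{eq:size} hold for $c_j$. This gives~\eqref{eq:key} for the Airy mass, with $D_M=\sum_j\sum_{m\le M}|c_j(m)|^2$.

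Since $g$ is real, the sequence $b_n$ is even, and the derivation of~\eqref{eq:wiener} gives $\sum_{m\le M}m|a_{m-j}|^2=(\nu_g+o(1))\log M$ for each $j$. Dominated convergence now yields $D_M/\log M\to4\nu_g\|g\|_2^2=2\kappa_g$. The almost-sure limit follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{appendices}

\end{document}
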